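# Calibration of Bayesian return levels over exponentially long horizons in the block maxima method

Claude

*Autonomous unpublished manuscript*

**Abstract.** A return level with nominal exceedance probability $p$ should be exceeded with probability close to $p$ in relative terms. We determine the actual probability for the posterior predictive return level computed from $k$ block maxima of a mixing time series, with all three Generalized Extreme Value (GEV) parameters unknown and $\log(1/p)$ as large as $k^{1-\varepsilon}$. The ratio of actual to nominal probability is asymptotically an explicit function with values in $[1,2]$ that does not depend on the prior. It tends to $1$ for every fixed nonzero extreme value index, and to $4/3$ in the Gumbel case once $\log(1/p)\gg k^{1/3}$. A simple reweighting makes it tend to $1$ uniformly. For plug-in return levels the ratio diverges once $\log(1/p)\gg\sqrt k$, and much earlier for light and short tails. Thus Bayesian and maximum likelihood methods, which are equivalent for estimation, differ by an unbounded factor for prediction. We also show that no valid rule gives materially lower levels, and that the exponent of the horizon is sharp.

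## 1 Introduction

### 1.1 Extrapolation and its limits in extreme value theory

Extreme value theory is used to set levels that future observations should exceed only with a prescribed small probability $p$. In the Block Maxima (BM) method, a GEV distribution is fitted to $k$ maxima and the level is read from the fit, often for a return period $1/p$ far longer than $k$. The level is reliable if its *calibration ratio*
$$
p^{-1}\,\mathbb P(\text{the next block maximum exceeds the level})
$$
is close to one. The probability is taken over both past and future data.

Carl, Padoan and Rizzelli (2025a) established asymptotic normality and Bernstein–von Mises theorems for the BM method in time series. When the extreme value index $\gamma$ is nonnegative, their results on return levels require $\log(1/p)=o(\sqrt k)$. This restriction is classical for extreme quantiles (de Haan and Ferreira, 2006, Ch. 4), and it persists in the threshold approach of Carl et al. (2025b). The relative accuracy of tail probabilities proved by Padoan and Rizzelli (2025, Proposition 3.8) requires, in our notation, that $\log(1/p)$, $\log^2(1/p)$ or $p^{\gamma}$ be $o(\sqrt k)$, according as $\gamma>0$, $\gamma=0$ or $\gamma<0$. In these ranges, parameter uncertainty has no first-order effect on exceedance probabilities. Applications often lie outside them: for $k=50$ and $p=10^{-4}$, $\log(1/p)$ already exceeds $\sqrt k$.

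It has long been argued that the posterior predictive distribution is the right tool in this situation (Coles and Pericchi, 2003). Jewson et al. (2025) found by simulation that maximum likelihood 200-year levels based on 50 maxima are exceeded more than twice as often as they should be. The available theory, however, does not reach this regime. Exact calibration is known in models with a transitive group structure (Severini et al., 2002; see Johnston, 2025, for Pareto tails), which the GEV family with unknown shape lacks. Otherwise one has asymptotic expansions at fixed $p$ (Smith, 1999; Datta et al., 2000), or conservative bounds (Pasche et al., 2025). McRobie (2013) asked whether calibrated predictors exist when location, scale and shape are all unknown, and gave a numerically tuned construction for the generalized Pareto family.

### 1.2 Purpose and main results

We compute the calibration ratio of the Bayesian return level for horizons almost exponential in $k$, allowing for serial dependence and for misspecification of the GEV model. With $L=\log(1/p)$, the results for fixed $\gamma>-1/2$ are as follows.

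| Index | The plug-in ratio diverges once | Limit of the Bayesian ratio, for $L\le k^{1-\varepsilon}$ |
|---|---|---|
| $\gamma>0$ | $L\gg k^{1/2}$ | $1$ |
| $\gamma=0$ | $L\gg k^{1/4}$ | $1$ if $L\ll k^{1/3}$, and $4/3$ if $L\gg k^{1/3}$ |
| $\gamma<0$ | $p^{\gamma}\gg k^{1/2}$ | $1$ |

One formula covers all cases, uniformly in $\gamma$ across zero. Inserting it as a weight in the predictive distribution gives a uniformly calibrated level. This is an asymptotic answer to McRobie's question for the GEV family.

A Bernstein–von Mises theorem cannot give such results, because the exceedance probability is dominated by past samples that are themselves very unlikely. We use instead an exact change of measure, followed by convexity arguments. Changing measure to a Bayesian mixture is an idea from sequential analysis (Siegmund, 1985), and is related to the shrinkage argument of Bickel and Ghosh (1990). The localization steps follow Wald (1949) and Schwartz (1965).

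### 1.3 Article organization

Section 2 gives the framework and the conditions. Section 3 treats plug-in prediction, and Section 4 contains the main results. All proofs are in the Supplement, whose results are numbered with the letter A.

## 2 Statistical framework

Let $h_\gamma(s)=(e^{\gamma s}-1)/\gamma$, with $h_0(s)=s$. For $\vartheta=(\gamma,\mu,\sigma)$, the GEV distribution $G_\vartheta$ is the law of $q_\vartheta(S)=\mu+\sigma h_\gamma(S)$, where $S$ is standard Gumbel. We write $g_\vartheta$ for its density and $\overline G_\vartheta=1-G_\vartheta$.

Let $(X_t)$ be a stationary series with marginal distribution $F$, and let $F_m$ be the distribution of $\max(X_1,\dots,X_m)$. Let $\beta(l)$ be the absolute regularity coefficient between $(X_t)_{t\le0}$ and $(X_t)_{t>l}$. Let $M_1,\dots,M_{k+1}$ be the maxima of successive blocks of size $m$, separated by gaps of size $l$. We observe $M_1,\dots,M_k$ and predict $M_{k+1}$.

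Fix $\bar\gamma>0$ and $\varepsilon\in(0,1/2)$. Limits are taken as $k\to\infty$. The law of the series and all quantities in the next condition may depend on $k$.

**Condition 2.1.** The index $\gamma_0$ stays in a compact subset of $(-1/2,\bar\gamma)$, the horizon parameter $H$ satisfies $\log^2k\le H\le k^{1-\varepsilon}$, and:

(a) $k\beta(l)=o(e^{-H})$;

(b) for some $a_m>0$, $b_m\in\mathbb R$, $\delta\ge0$ and all $s\ge-\log(3H)$,
$$
h_{\gamma_0}(s-\delta)\le\frac{F_m^{\leftarrow}(\exp(-e^{-s}))-b_m}{a_m}\le h_{\gamma_0}(s+\delta);
$$

(c) $\delta\sqrt{kH}\,\log k\to0$.

Independent GEV maxima satisfy the condition with $H=k^{1-\varepsilon}$. Part (c) strengthens the usual requirement of negligible bias in step with the horizon. No density is assumed for $F_m$.

**Proposition 2.2.** Let $\gamma_0\in(-1/2,\bar\gamma)$ be fixed.

(i) Suppose that $\beta(l)$ decays geometrically, that $F_m=F^{\theta_m}$ with $\theta_m\asymp m$, and that
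$$F^\leftarrow(e^{-1/t})=c_0+c_1h_{\gamma_0}(\log t)+O(t^{\gamma_0-\rho_1}),\qquad t\to\infty,$$
with $c_1,\rho_1>0$. Then Condition 2.1 holds with $l\asymp H$ whenever $\sqrt{kH}\,(H/m)^{\rho_1}\log k\to0$.

(ii) Suppose that $\beta(l)\to0$, and that $\overline F\sim\Lambda:=-\log G_\vartheta$ at their common right endpoint $x^*$, for some $\vartheta$ with shape $\gamma_0$. Suppose also that the series has an extremal index $\theta>0$, equal to $\inf_j\limsup_{x\uparrow x^*}\overline F_j(x)/\{j\overline F(x)\}$. Then Condition 2.1 holds with $H=k^{1-\varepsilon}$, provided $k$ grows slowly enough with $m$.

Part (i) covers independent data, ARMAX processes and finite moving maxima, with $k$ and $H$ powers of the series length. Its quantile expansion follows from the standard second-order condition for any $\rho_1<-\rho$, when $\rho<0$ (de Haan and Ferreira, 2006, Section B.3). Part (ii) covers ARCH(1) and GARCH(1,1) series with Gaussian innovations (Mikosch and Stărică, 2000; Basrak and Segers, 2009), though without a growth rate for $k$.

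## 3 Likelihood-based plug-in prediction

For $s\ge0$ define
$$
B(\gamma,s)=h_{-\gamma}(s),\qquad D(\gamma,s)=\int_0^sB(\gamma,z)\,dz,\qquad K(\gamma,s)=2\int_0^sB(\gamma,z)^2\,dz .
$$
For large $L$, $D(\gamma,L)$ has order $L$, $L^2$ or $p^{\gamma}$, according as $\gamma>0$, $\gamma=0$ or $\gamma<0$.

**Proposition 3.1 (Failure of plug-in levels).** Assume Condition 2.1 with $\gamma_0$ fixed. Suppose that $\sqrt k\,(\hat\gamma-\gamma_0,(\hat\mu-b_m)/a_m,\hat\sigma/a_m-1)$ has a nondegenerate Gaussian limit. If $L\le H$ and $D(\gamma_0,L)/\sqrt k\to\infty$, then
$$
p^{-1}\,\mathbb P\big(M_{k+1}>G_{\hat\vartheta}^{\leftarrow}(1-p)\big)\to\infty .
$$

This applies, for instance, to the maximum likelihood estimator under the conditions of Carl et al. (2025a).

## 4 Bayesian prediction

Let $\pi$ be a continuous positive density on $[-1/2,\bar\gamma]$, and use the prior $\pi(\vartheta)=\pi(\gamma)/\sigma$. The posterior is
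$$\Pi(d\vartheta)\propto\prod_{i\le k}g_\vartheta(M_i)\,\pi(\vartheta)\,d\vartheta .$$
The *predictive return level* $\hat x_p$ is the unique solution of
$$
\int\overline G_\vartheta(\hat x_p)\,\Pi(d\vartheta)=p .
$$
It may be defined arbitrarily if the posterior is improper, an event that the proofs show to be negligible.

Let $v\approx0.477$ be the shape entry of the inverse Fisher information of the GEV family at $\gamma=0$. Put
$$
Q(\gamma,s)=s+\frac{vD^2}{2k},\qquad \Phi^\circ(\gamma,s)=\frac{k+vK}{k+vBD}.
$$
Define $\Phi_k(\gamma,p)=\Phi^\circ(\gamma,s)$, where $s$ solves $Q(\gamma,s)=\log(1/p)$. Lemma A.1 shows that $1\le\Phi_k\le2$. The *corrected level* $\hat x_p^{\,c}$ solves
$$
\int\Phi_k(\gamma,p)\,\overline G_\vartheta(\hat x^{\,c}_p)\,\Pi(d\vartheta)=p .
$$
It needs no further posterior sampling, and $\hat x_p\le\hat x_p^{\,c}\le\hat x_{p/2}$.

**Theorem 4.1 (Calibration).** Under Condition 2.1, uniformly in $p\in[e^{-H},1/2]$,
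$$
\frac{\mathbb P(M_{k+1}>\hat x_p)}{p}=\Phi_k(\gamma_0,p)+o(1),\qquad\qquad
\frac{\mathbb P(M_{k+1}>\hat x^{\,c}_p)}{p}\to1 .
$$

Since $\gamma_0$ may depend on $k$, both statements are uniform in the extreme value index.

**Corollary 4.2.** Under Condition 2.1, with $p\in[e^{-H},1/2]$, the calibration ratio of $\hat x_p$ has the following behaviour.

- It lies between $1-o(1)$ and $2+o(1)$.
- It tends to $1$ if $\gamma_0\ne0$ is fixed.
- If $\gamma_0=0$, it equals $(6+4y)/(6+3y)+o(1)$, where $y(1+y/8)^3=vL^3/k$. It therefore tends to $1$ if $L\ll k^{1/3}$, and to $4/3$ if $L\gg k^{1/3}$.
- It tends to $2$ if $(kL)^{-1/4}\ll\gamma_0\ll(L/k)^{1/2}$.

The proof explains the factor $\Phi_k$. Far exceedances occur mostly after samples whose apparent shape $t$ is too small. On learning of the exceedance, the posterior moves to a larger shape $\tilde\gamma(t)$. The calibration ratio is the Jacobian $1/\tilde\gamma'(t)$ at the point where $\tilde\gamma(t)=\gamma_0$.

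Calibration alone can be achieved by useless rules, for example by randomizing between $\pm\infty$. The next result shows that the Bayesian safety margin is also necessary, up to a constant factor in the return period.

**Theorem 4.3 (Minimality).** Let the maxima be independent with law $G_\vartheta$, and let $U$ be a closed ball in the interior of the parameter space. Let $L\le k^{1-\varepsilon}$, and let $\tilde x$ be any statistic with $\mathbb P_\vartheta(M_{k+1}>\tilde x)\le p$ for all $\vartheta\in U$. Then, for every $c>1$ with $cp<1$,
$$
\frac1{\pi(U)}\int_U\mathbb P_\vartheta(\tilde x\le\hat x_{cp})\,\pi(\vartheta)\,d\vartheta\le\frac1c+o(1).
$$

Finally, the range $L\le k^{1-\varepsilon}$ cannot be extended to any power of $k$ above one.

**Proposition 4.4 (Sharpness).** Let $c_k(\gamma,p)$ be the calibration ratio of $\hat x_p$ for independent GEV maxima with shape $\gamma$. If $L\ge k^{1+\varepsilon}$ and $0<\gamma_1<\bar\gamma$, then
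$$\int_{-1/2}^{\gamma_1}c_k(\gamma,p)\,\pi(\gamma)\,d\gamma\to0 .$$

The boundary regime $L=k^{1+o(1)}$ is not treated here. Neither are indices $\gamma_0\le-1/2$, or tails with second-order parameter $\rho=0$.

# Supplement: proofs

## A.1 Preliminaries

Uniform statements are proved along sequences, so we assume $\gamma_0\to\gamma_*\in(-1/2,\bar\gamma)$. The posterior and both levels are affine equivariant, so we take $a_m=1$ and $b_m=0$. Put
$$\vartheta_0=(\gamma_0,0,1),\qquad h=h_{\gamma_0},\qquad \Delta=\|\vartheta-\vartheta_0\|,\qquad r=k^{-\varepsilon/4}.$$
The subscript $0$ refers to $\vartheta_0$. The variables $S_1,S_2,\dots$ are independent standard Gumbel, and $S=(S_1,\dots,S_k)$. The constants $c,C>0$ may change from line to line.

We use two published facts. The first is the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality: the empirical distribution function of $k$ independent observations deviates from the true one by more than $x$ with probability at most $2e^{-2kx^2}$. The second concerns the GEV family for $\gamma>-1/2$: the score has mean zero, and the expected Hessian is minus the Fisher information, which is continuous and positive definite (Prescott and Walden, 1980; Bücher and Segers, 2017).

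Near $(t,0,1)$ we use the smooth coordinates $u=(\gamma-t,\tau-1,\nu)$, defined by $\tau=\sigma-\gamma\mu$ and
$$
s_\vartheta(x):=q_\vartheta^{-1}(x)=\nu+\int_0^x\frac{dy}{\tau+\gamma y}.
$$
Put $W(s)=1+u_1h_{-t}(s)+u_2e^{-ts}$. On the interval $\{W>0\}$, which corresponds to the support of $G_\vartheta$, the substitution $y=h_t(z)$ gives
$$
\varphi(s):=s_\vartheta(h_t(s))=\nu+\int_0^s\frac{dz}{W(z)},\qquad \log W=\gamma(\varphi-\nu)-ts+\log\tau,
$$
$$
\ell(t,u,s):=\log\frac{g_\vartheta}{g_{(t,0,1)}}(h_t(s))=s-\varphi+e^{-s}-e^{-\varphi}-\log W. \tag{A.1}
$$

**Lemma A.1.**

(a) $BD\le K\le2BD$, $\;B^2=2D-\gamma K$, and $B\le\sqrt{2D}+\gamma_-D$, where $\gamma_-=\max(-\gamma,0)$.

(b) Along any smooth path $(\gamma,s)$, $\;|dK|\le2B\,|dD|+12K\sqrt D\,|d\gamma|$.

(c) If $|\gamma'-\gamma|\sqrt{D(\gamma,s)}\to0$ and $Q(\gamma',s')\sim Q(\gamma,s)$, then $\Phi^\circ(\gamma',s')-\Phi^\circ(\gamma,s)\to0$.

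(d) If $L=o(k)$, and either $L$ is bounded or $\gamma$ has a nonzero limit, then $\Phi_k(\gamma,p)\to1$.

*Proof.* (a) Since $B$ increases in $s$, we have $K\le2BD$. Since $B$ is log-concave, $\partial_s(K-BD)=B^2-D\,\partial_sB\ge0$. Integrating $\partial_sB=1-\gamma B$ gives $B=s-\gamma D$ and $B^2=2D-\gamma K$. For $\gamma\le0$ we have $s\le\sqrt{2D}$, and the last bound follows.

(b) The quantity $-\partial_\gamma\log B$ is the mean of the density proportional to $e^{-\gamma z}$ on $[0,s]$. Hence
$$
0\le-\partial_\gamma\log B\le\min(s,1/\gamma_+)\le3\sqrt D. \tag{A.2}
$$
For the last step with $\gamma>0$, use $(1-e^{-1})\min(s,1/\gamma)\le B\le\sqrt{2D}$. Now apply (A.2) and (a) to $dK=2B\,dD+(\partial_\gamma K-2B\,\partial_\gamma D)\,d\gamma$.

(c) By (A.2), $B(\gamma',z)/B(\gamma,z)\to1$ uniformly in $z\le2s$. Since $Q(\gamma,z)/z$ is nondecreasing, this gives $s'\sim s$, and we may replace $\gamma'$ by $\gamma$. Along a subsequence with $\gamma s$ bounded below, each of $B,D,K$ has asymptotically equal values at $s$ and $s'$. Along a subsequence with $\gamma s\to-\infty$, we have $K/(BD)\to1$ at both points.

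(d) Note that $s\le L$. If $s$ is bounded or $\lim\gamma>0$, then $K=o(k)$. If $s\to\infty$ and $\lim\gamma<0$, then $K/(BD)\to1$. ∎

For $s\in\mathbb R^k$, let $\mathcal L_\vartheta(s)=\prod_i(g_\vartheta/g_0)(h(s_i))$. Let $\mathcal E(\lambda)$ be the set of $s$ with two properties:

- $-\log(\lambda k)\le s_i\le\lambda k$ for all $i$;
- the empirical distribution function and the averages of $s_i$ and $e^{-s_i}$ are within $\lambda r$ of their Gumbel values.

The DKW and Bernstein inequalities give $\mathbb P(S\notin\mathcal E(1))\le Ce^{-ckr^2}$.

**Lemma A.2.** For large $k$ and all $s\in\mathcal E(2)$:

(a) $\int\mathcal L_\vartheta\,\overline G_\vartheta(x)\,\pi(\vartheta)\,d\vartheta\ge k^{-C}\,\overline G_0(x)$ for $-\infty\le x\le h(k)$;

(b) for each $\eta>0$ there is $c>0$ with $\int_{\Delta>\eta}\mathcal L_\vartheta\,\pi(\vartheta)\,d\vartheta\le e^{-ck}$.

*Proof.* (a) Take $t=\gamma_0$ and $u\in[0,\zeta]^3$, where $\zeta$ is a sufficiently large negative power of $k$. On $[-\log(2k),2]$ we then have $|\ell|+|\varphi(s)-s|\le1/k$. On $[2,2k]$ we have $W\ge1$, so $1\le\varphi(s)\le s+\zeta$. Since $1+\gamma>e^{-1}$,
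$$
\ell=(1+\gamma)(s-\varphi)-(e^{-\varphi}-e^{-s})+O(k\zeta)\ge-Ck\zeta .
$$
Thus $\mathcal L_\vartheta\ge c$ and $\overline G_\vartheta(x)\ge c\,\overline G_0(x)$ on a set of prior mass at least $c\zeta^3$.

(b) Put $\bar\alpha=1/\bar\gamma$ and $x_i=h(s_i)$. Uniformly in $\gamma\in[-1/2,\bar\gamma]$, we have $g_{(\gamma,0,1)}(y)\le C(1+|y|)^{-1-\bar\alpha}$.

The empirical law of the $x_i$ converges to a continuous law. Hence, for small $c$ and every $\mu$, the fraction of the $x_i$ within $c(1+|\mu|)$ of $\mu$ is at most $\bar\alpha/(2+2\bar\alpha)$. This gives
$$
\prod_ig_\vartheta(x_i)\le\Big\{\frac{C\sigma^{\bar\alpha/2}}{(1+|\mu|+\sigma)^{1+\bar\alpha/2}}\Big\}^k. \tag{A.3}
$$
The bracket tends to zero as $(\mu,\sigma)$ leaves compact sets, and its square is integrable against $d\mu\,d\sigma/\sigma$. Also $\prod_i g_0(x_i)\ge e^{-Ck}$. So the complement of a large compact set contributes at most $e^{-k}$.

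On that compact set, $\log g_\vartheta(x)$ is bounded above and jointly upper semicontinuous. Write $G_*=G_{(\gamma_*,0,1)}$. If $\vartheta_k\to\vartheta\ne(\gamma_*,0,1)$, then
$$
\limsup\frac1k\sum_i\log g_{\vartheta_k}(x_i)\le\int\log g_\vartheta\,dG_*<\int\log g_*\,dG_*=\lim\frac1k\sum_i\log g_0(x_i).
$$
Compactness completes the proof. ∎

For large $k$, the bound (A.3) holds for any distinct observations, with $C$ depending on them. The posterior is then proper.

**Lemma A.3.** There are $c,\eta>0$ with the following property. If $k^{-1/2}\log k\le\varrho\le r$, then outside an event of probability $Ce^{-ck\varrho^2}$ we have $S\in\mathcal E(1)$,
$$
\int_{\varrho\le\Delta\le\eta}\mathcal L_\vartheta(S)\,e^{ck\Delta^2}\pi(\vartheta)\,d\vartheta\le e^{-ck\varrho^2},\qquad
\Pi(\Delta\ge\varrho\mid h(S))\le e^{-ck\varrho^2/2}.
$$

*Proof.* The map $\vartheta\mapsto(q_\vartheta(0),q_\vartheta(1),q_\vartheta(2))$ is a local diffeomorphism. Therefore $\|G_\vartheta-G_0\|_\infty\ge2c_1\Delta$ for $\Delta\le\eta$.

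Let $A$ be the event that the empirical distribution function is within $c_1\varrho$ of $G_0$. By DKW, $\mathbb P_0(A^c)\le2e^{-2kc_1^2\varrho^2}$, and for $\varrho\le\Delta\le\eta$,
$$\mathbb E_0[\mathbb 1_A\mathcal L_\vartheta]\le\mathbb P_\vartheta(A)\le2e^{-2kc_1^2\Delta^2}.$$
Integration and Markov's inequality give the first bound. The second follows from it and Lemma A.2. ∎

## A.2 A change of measure

In Sections A.2 and A.3 the maxima are independent with law $G_0$. Thus $c_k(\gamma_0,p)=p^{-1}\mathbb E_0\overline G_0(\hat x_p)$. For the sample $y=h_t(S)$, with posterior density $\pi(\vartheta\mid y)$, define
$$
\mathcal I(t,S)=\frac{\pi(t)}{p\,\pi(\gamma_0)}\iint\overline G_{(\gamma_0,\mu,\sigma)}(\hat x_p(y))\,\pi(\gamma_0,\mu,\sigma\mid y)\,d\mu\,d\sigma .
$$

**Lemma A.4.** We have
$$c_k(\gamma_0,p)=\int\mathbb E\,\mathcal I(t,S)\,dt .$$
The same identity holds for any equivariant level in place of $\hat x_p$. If $L\le2k^{1-\varepsilon}$, the following parts of the integral for $\hat x_p$ are $o(1)$:

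(a) the part where $\|(t-\gamma_0,\mu,\sigma-1)\|\ge\varrho$, provided $k\varrho^2/(L+\log^2k)\to\infty$;

(b) the part where $(t,S)\in\mathcal X$, provided $(\mathrm{Leb}\otimes\mathbb P)(\mathcal X)=O(k^{-A})$ for a sufficiently large constant $A$.

*Proof.* Insert $1=\int\Pi(d\vartheta'\mid z)$ in the expectation over the sample $z$, and use Tonelli's theorem:
$$
c_k=\frac1p\int\frac{\pi(\vartheta')}{\pi(\vartheta_0)}\,\mathbb E\big[\overline G_0(\hat x_p(z))\,\pi(\vartheta_0\mid z)\big]\,d\vartheta',\qquad z=q_{\vartheta'}(S). \tag{A.4}
$$
Write $\vartheta'=(t,\mu',\sigma')$ and $(\mu,\sigma)=(-\mu'/\sigma',1/\sigma')$. Equivariance gives
$$\pi(\vartheta_0\mid z)=\sigma^2\pi(\gamma_0,\mu,\sigma\mid y),\qquad \overline G_0(\hat x_p(z))=\overline G_{(\gamma_0,\mu,\sigma)}(\hat x_p(y)).$$
Since $d\mu'd\sigma'/\sigma'=\sigma^{-2}d\mu\,d\sigma$, the identity follows.

The part of (A.4) with $\vartheta'$ in a set $\Theta'$ and $z$ in a set $Z$ equals $p^{-1}\mathbb E_0[\overline G_0(\hat x_p)\Pi(\Theta')\mathbb 1_Z]$. Lemma A.3 therefore gives (a).

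For the same reason, we may discard the samples $z\notin h(\mathcal E(1))$, and those with $\hat x_p>h(k)$. For the remaining samples, Lemma A.2(a) gives
$$
\frac{\overline G_0(\hat x_p)\,\pi(\vartheta_0\mid z)}{p\,\pi(\vartheta_0)}=\frac{\overline G_0(\hat x_p)}{\int\mathcal L_\vartheta\overline G_\vartheta(\hat x_p)\pi(\vartheta)\,d\vartheta}\le k^C .
$$
By (a), $\vartheta'$ may be confined to a small neighbourhood of $\vartheta_0$. This proves (b). ∎

## A.3 Independent GEV maxima

**Proposition A.5.** If $L\le2k^{1-\varepsilon}$ and $\limsup p<1$, then $c_k(\gamma_0,p)=\Phi_k(\gamma_0,p)+o(1)$.

If $p$ stays away from zero, Lemma A.3 shows that the predictive distribution is uniformly close to $G_0$ in probability. Hence $c_k\to1$, in agreement with Lemma A.1(d). So assume $p\to0$.

By Lemma A.4(a), only $t=\gamma_0+O(r)$ matters. Call $(t,S)$ *regular* if the conclusions of Lemma A.3 hold, with $t$ in place of $\gamma_0$, for the finitely many radii used below. All these radii exceed $k^{-1/2+c}$. Irregular pairs thus have measure smaller than any power of $k$.

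We shall construct an event $\mathcal G$ for $S$ with $\mathbb P(\mathcal G^c)=O(k^{-A})$. On $\mathcal G$ we define an approximate predictive survival function $\Psi_t(x)$. We also define a density $f_{t,x}$ for $\gamma$, which approximates its density under the posterior tilted by $\overline G_\vartheta(x)$. Both $\Psi_t(x)$ and $\Psi_t(x)f_{t,x}(\gamma_0)$ are nonincreasing in $x$. For regular pairs, after discarding parts allowed by Lemma A.4, we show that
$$
\Psi_t(\hat x_p)\sim p,\qquad\mathcal I(t,S)\sim p^{-1}\Psi_t(\hat x_p)f_{t,\hat x_p}(\gamma_0). \tag{A.5}
$$
We then show that for every $p'\asymp p$ there are levels $x_t$ such that
$$
\Psi_t(x_t)\sim p',\qquad f_{t,x_t}(\gamma_0)\le k^C,\qquad\int f_{t,x_t}(\gamma_0)\,dt=\Phi_k(\gamma_0,p)+o(1). \tag{A.6}
$$
All estimates are uniform in $t$ and in $S\in\mathcal G$.

These two statements suffice. The levels for $p'=pe^{\pm\eta}$ enclose $\hat x_p$, so by monotonicity they give upper and lower bounds on $\mathcal I$. Integrating, using Lemma A.4(b), and letting $\eta\downarrow0$ proves the proposition.

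### A.3.1 The case $\gamma_*\ge0$

*Step 1: the likelihood.* Let $\mathbb B=\{\|u\|\le r\}$, $|t-\gamma_0|\le r$, and $R(t,u)=\sum_i\ell(t,u,S_i)$. Gradients are taken in $u$. Let $\mathbf I$ be the Fisher information in these coordinates at $\gamma_*$.

On $\mathcal G$ we require $-\log(2A\log k)\le S_i\le2A\log k$ for all $i$. Since $t\ge-o(1)$, on this range $W=1+o(1)$ and $\varphi(s)=s+o(1)$. By (A.1), all derivatives of $\ell$ in $(t,u)$ up to order three are at most $k^{o(1)}$ there.

The score $\nabla\ell(t,0,S_1)$ has mean zero for every $t$, and hence so does its $t$-derivative. Truncation changes these means by $O(1/k)$. Apply Hoeffding's inequality on a grid of mesh $1/k$ in $t$. We may then also require on $\mathcal G$ that, throughout $\mathbb B$,
$$
\begin{gathered}
\nabla^2R=-k(\mathbf I+o(1)),\qquad\|\nabla R(t,0)\|\le k^{1/2+o(1)},\\
\|\partial_t\nabla R\|\le k^{o(1)}(\sqrt k+k\|u\|)=o(k),\qquad|\partial_tR|\le k^{o(1)}(1+k\|u\|^2).
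\end{gathered}\tag{A.7}
$$
The last bound follows from the previous one, since $R(t,0)=0$. The maximizer $\hat u$ of $R$ has norm at most $k^{-1/2+o(1)}$.

Set $T=R-s_\vartheta(x)$, with $T=-\infty$ if $x$ is beyond the right endpoint of $G_\vartheta$. Put
$$\Psi_t(x)=\int_{\mathbb B}e^T\,du\Big/\int_{\mathbb B}e^R\,du ,$$
and let $f_{t,x}$ be the marginal density of $\gamma$ under the law proportional to $e^T\mathbb 1_{\mathbb B}$.

For regular pairs, $\Pi(\mathbb B^c)=o(p)$. The prior density is asymptotically constant on $\mathbb B$. Also $p\to0$ forces $\hat x_p\to\infty$, so that $\overline G_\vartheta(\hat x_p)\sim e^{-s_\vartheta(\hat x_p)}$ on $\mathbb B$. This proves (A.5).

*Step 2: the tilted posterior.* Put
$$s=s_\vartheta(x)-\nu,\qquad \mathbf n=(1,-\gamma/\tau,0)^\top,\qquad \mathbf b(z)=B(\gamma,z)\mathbf n+e_2/\tau .$$
Differentiating under the integral sign gives
$$
\mathbf d:=-\nabla s_\vartheta(x)=(D,B/\tau,-1)^\top,\qquad\nabla^2s_\vartheta(x)=2\int_0^s\mathbf b\mathbf b^\top dz,\qquad\partial_x\mathbf d=\mathbf b(s)\,\partial_xs_\vartheta(x). \tag{A.8}
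$$
In particular, $T$ is strictly concave for $x>0$. Let $\tilde u$ be its maximizer, and set $\tilde\vartheta=te_1+\tilde u$ and $\tilde\gamma=t+\tilde u_1$. From now on, $s,B,D,K,\mathbf n$ are evaluated at $\tilde u$.

Let $V=R(t,\hat u)-T(\tilde u)$. We work in the region $x\ge x_0$, $V\le3k^{1-\varepsilon}$, where $x_0\to\infty$ slowly. There $s\to\infty$, $s=O(k^{1-\varepsilon})$ and $\|\tilde u-\hat u\|^2=O(k^{-\varepsilon})$. So $\tilde u$ is interior, and
$$\mathbf d=-\nabla R(t,\tilde u)=k(\mathbf I+o(1))(\tilde u-\hat u).$$
As $\tilde\gamma_-\to0$, Lemma A.1(a) gives
$$
D=O(k^{1-\varepsilon/2}),\qquad B=o(D),\qquad K=o(D^2),\qquad B^2=o(k+K). \tag{A.9}
$$
By (A.8),
$$J:=-\nabla^2T(\tilde u)=J_0+o(k),\qquad J_0=k\mathbf I+K\mathbf n\mathbf n^\top,\qquad J_0^{-1}\mathbf n=\frac{\mathbf I^{-1}\mathbf n}{k+K\mathbf n^\top\mathbf I^{-1}\mathbf n}.$$
If $\gamma_*=0$, then $\mathbf n\to e_1$ and $(\mathbf I^{-1})_{11}=v$. If $\gamma_*>0$, then $K=O(s)=o(k)$. In either case the denominator is asymptotic to $k+vK$. With (A.9), this yields
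$$
\sup_{z\le s}\mathbf b(z)^\top J^{-1}\mathbf b(z)=o(1),\qquad\|J^{-1}\mathbf b(s)\|=o(k^{-1/2}). \tag{A.10}
$$

Displacing $u$ by a vector $\xi$ multiplies the integrand of $\nabla^2s_\vartheta$ in (A.8) by $(1+\xi^\top\mathbf b(z))^{-3}$. Hence (A.10) gives
$$T(\tilde u+J_0^{-1/2}\zeta)-T(\tilde u)\to-\|\zeta\|^2/2$$
locally uniformly in $\zeta$. By concavity, the left side is everywhere at most $C-3\|\zeta\|$. Integrating, and writing $N$ for the standard normal density, we obtain
$$
-\log\Psi_t(x)=\mathcal F(t,x)+o(1),\qquad\mathcal F:=V+\tfrac12\log(1+vK/k),
$$
$$
f_{t,x}(\gamma)=\frac{N(z)+o(1)e^{-|z|}}{w},\qquad z=\frac{\gamma-\tilde\gamma}{w},\quad w^2=(J_0^{-1})_{11}. \tag{A.11}
$$
Here $1/k\ll w\le Ck^{-1/2}$, because $K=o(k^2)$. Finally, (A.9) gives
$$\mathcal F\sim V\sim s+(\mathbf I^{-1})_{11}D^2/(2k).$$
In particular, $\mathcal F\sim Q(\tilde\gamma,s)$ when $\gamma_*=0$.

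*Step 3: the motion of the mode.* Write $d\chi=\partial_xs_\vartheta(x)\,dx$. Differentiating $\nabla R+\mathbf d=0$ and using (A.7) gives
$$
J\,d\tilde\vartheta=\{k\mathbf Ie_1+o(k)\}\,dt+\mathbf b(s)\,d\chi. \tag{A.12}
$$
By (A.7), $\partial_tR$ is at most $k^{o(1)}(1+D^2/k)$ in absolute value at both $\hat u$ and $\tilde u$. The envelope theorem therefore gives
$$
dV=d\chi-\{D+o(D)+o(\sqrt k)\}\,dt. \tag{A.13}
$$
Since $D=-\partial_{u_1}R(t,\tilde u)$, we have $|dD|=O(k)(|dt|+\|d\tilde\vartheta\|)$. Lemma A.1(b) and (A.9) then give
$$
\frac{|dK|}{k+K}=o(\sqrt k)\,(|dt|+\|d\tilde\vartheta\|). \tag{A.14}
$$
At fixed $t$, these relations and (A.10) show that
$$
d\mathcal F=(1+o(1))\,d\chi,\qquad\|d\tilde\vartheta\|=o(k^{-1/2})\,|d\mathcal F|. \tag{A.15}
$$
If $x_0$ grows slowly enough, then $\mathcal F(t,x_0)<L/2$. Moreover $\mathcal F\ge V$, and $V$ increases continuously to infinity with $x$. So the equation $\mathcal F(t,x_t)=\log(1/p')$ defines a $C^1$ curve inside our region, and $\Psi_t(x_t)\sim p'$.

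Along this curve, (A.13) and (A.14) give
$$\chi'=D(1+o(1))+o(\sqrt k)(1+\|\tilde\vartheta'\|).$$
We also have
$$J^{-1}k\mathbf Ie_1=e_1-KJ^{-1}\mathbf n+o(1),\qquad J^{-1}\mathbf n=J_0^{-1}\mathbf n+o\big(1/(k+K)\big).$$
Substitute these in (A.12), and use (A.10), $D=o(k)$ and $BD\le K$. This gives
$$\tilde\vartheta'=e_1-(K-BD)J_0^{-1}\mathbf n+o(1).$$
So $\tilde\vartheta'$ is bounded, and its first coordinate satisfies
$$
\tilde\gamma'(t)=1-\frac{v(K-BD)}{k+vK}+o(1)=\frac1{\Phi^\circ(\tilde\gamma,s)}+o(1). \tag{A.16}
$$

The width $w$ varies slowly. Indeed,
$$
(w^2)'=-(e_1^\top J_0^{-1}\mathbf n)^2K'-2K(e_1^\top J_0^{-1}\mathbf n)(e_1^\top J_0^{-1}\mathbf n').
$$
By Cauchy–Schwarz and (A.14), the first term is $o(\sqrt k)w^2$ and the second is $O(wk^{-1/2})$. Since $w\gg1/k$, it follows that $w'/w=o(\sqrt k)$.

*Step 4: integration over $t$.* Since $\tilde\gamma(t)-t=o(r)$, there is $t_*=\gamma_0+o(r)$ with $\tilde\gamma(t_*)=\gamma_0$. By (A.16), $|\tilde\gamma(t)-\gamma_0|\ge|t-t_*|/3$.

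Fix a large $z_0$. By (A.11) and $w\le Ck^{-1/2}$, the range $|t-t_*|>z_0/\sqrt k$ contributes $O(e^{-cz_0})$ to the integral in (A.6).

In the window $|t-t_*|\le z_0/\sqrt k$ we have $w(t)\sim w(t_*)$. We also have $\Phi^\circ(\tilde\gamma,s)=\Phi_k(\gamma_0,p)+o(1)$. For $\gamma_*=0$ this follows from Lemma A.1(c), since $\sqrt D=o(\sqrt k)$. For $\gamma_*>0$ both sides tend to one. Hence, by (A.16),
$$\frac{\gamma_0-\tilde\gamma(t)}{w(t)}\sim\frac{t_*-t}{\Phi_k(\gamma_0,p)\,w(t_*)} .$$
By (A.11), the window contributes $\Phi_k(\gamma_0,p)+O(e^{-cz_0})+o(1)$. Letting $z_0\to\infty$ proves (A.6).

### A.3.2 The case $\gamma_*<0$

Here a few observations may lie very close to the endpoint, and the likelihood need not be approximately quadratic. We treat those observations separately.

*Step 1: the likelihood.* Put $a=-t$ and $E_i=e^{-S_i}$, and transform the sample affinely to $-E_i^a$. Use the coordinates $u=(\kappa,\nu,\omega)$ defined by
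$$-\log G_\vartheta(x)=e^\nu(\omega-x)_+^{\kappa/a}.$$
Then $\gamma=t/\kappa$, and the sample is drawn from $u_0=(1,0,0)$. Up to a term free of $u$, one observation has log-likelihood
$$
\ell=\log\kappa+\nu+(\kappa-a)Z-e^{\nu+\kappa Z},\qquad Z=a^{-1}\log(\omega+E^a).
$$

Choose $a_1>\max(-\gamma_*,1/4)$ and $\eta_1>0$ with $(1+\eta_1)a_1<1/2$. Put $\omega_0=k^{-(1+\eta_1)a_1}/2$ and $r_1=k^{-\varepsilon/3}$. We work with $|t/\gamma_0-1|\le r$ and
$$
\mathbb B=\{|\kappa-1|\le r,\ |\nu|\le r,\ -\omega_0\le\omega\le r_1\}.
$$

Call $i$ an *edge* index if $E_i<k^{-1-\eta_1}$. On $\mathcal G$ we require that $\max_i E_i\le2A\log k$, and that there are at most $A/\eta_1$ edge indices. Let $R$ be the sum of $\ell$ over the other indices. We may also require that, on $\mathbb B$,
$$
\nabla^2R=-k(\mathbf I+o(1)),\quad\partial_t\nabla R=o(k),\quad\|\nabla_{\kappa,\nu}R(t,u_0)\|\le k^{1/2+o(1)},\quad|\partial_\omega R|\le k^2, \tag{A.17}
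$$
where $\mathbf I$ is the Fisher information at $\gamma_*$ in these coordinates.

To verify (A.17), note that $\omega+E_i^a\ge E_i^a/2$ at non-edge indices. So derivatives of $\ell$ in $(t,u)$ of order $j\le3$ are bounded by $(\log k)^C(1+E_i^{-ja_1})$. This gives the last bound. For the Hessian, split the indices at $E_i=k^{-\varepsilon/10}$.

- Below this value, the terms $E_i^{-2a_1}$ are at most $k^{1-c}$, and so is their expected sum. By Bernstein's inequality, these indices contribute $o(k)$ outside an event of probability $e^{-k^{c}}$.
- Above this value, the third-derivative bound lets us replace $(t,u)$ by $(\gamma_0,u_0)$ with error $o(k)$. Hoeffding's inequality then applies. The relevant means converge to $-\mathbf I$ and to $0$, the latter because the score has mean zero for every $t$.

The remaining bound concerns $\sum_i(1+(1-E_i)\log E_i,\,1-E_i)$, and also follows from Hoeffding's inequality.

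*Step 2: simplification.* For regular pairs,
$$\Pi(\|u-u_0\|>r_1/2)=o(p),\qquad \Pi(\|u-u_0\|>\omega_0/2)\le e^{-k^c}.$$
Hence $-o(1)\le\hat x_p\le r_1/2$.

The region $\omega<-\omega_0$ can be ignored. If $L\le\log^2k$, its posterior mass is $o(p)$, and Lemma A.4(a) applies with $\varrho=c\omega_0$. If $L>\log^2k$, the predictive probability of exceeding $-\omega_0$ is at least $k^{-C}>p$. Then $\hat x_p>-\omega_0$, so $\overline G_\vartheta(\hat x_p)$ vanishes on that region. Thus we may restrict attention to $\mathbb B$.

Put $\alpha=-1/\gamma$ and $\alpha_0=-1/\gamma_0$. On $\mathbb B$, an edge observation has density asymptotic to $a^{-1}(\omega+E_i^a)_+^{\alpha-1}$, and $\overline G_\vartheta(\hat x_p)\sim(\omega-\hat x_p)_+^{\alpha}$. On the slice $\gamma=\gamma_0$ we have $\alpha=\alpha_0$.

In integrals over all of $\mathbb B$, we may also replace $\alpha$ by $\alpha_0$, at the cost of a factor $1+o(1)$. To see this, fix $(\kappa,\nu)$ and let $\omega_-$ be the left end of the range where the integrand is positive. The powers increase in $\omega$, and $|\partial_\omega R|\le k^2$. So $[\omega_-,\omega_-+k^{-3}]$ carries a fraction $O(1/k)$ of the integral, with either exponent. Beyond this interval, all the bases lie in $[k^{-3},1]$, and $\alpha-\alpha_0=O(r)$.

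Let $\rho(t,\omega)=\max_{\kappa,\nu}R$, attained at $(\hat\kappa,\hat\nu)$. By (A.17), this point is within $O(r_1)=o(r)$ of $(1,0)$, and
$$
\partial^2_\omega\rho\le-ck,\qquad\partial_t\partial_\omega\rho=o(k),\qquad\partial_\omega\hat\kappa=O(1),\qquad\partial_t\hat\kappa=o(1). \tag{A.18}
$$
Apply Laplace's method in $(\kappa,\nu)$. Then (A.5) holds with
$$
\lambda_t(\omega)\propto e^{\rho(t,\omega)}\mathbb 1_{[-\omega_0,r_1]}(\omega)\prod_{\text{edge}}(\omega+E_i^a)_+^{\alpha_0-1},\qquad\Psi_t(x)=\int(\omega-x)_+^{\alpha_0}\lambda_t(\omega)\,d\omega,
$$
and $f_{t,x}=\int f(\cdot\mid t,\omega)\,\tilde\lambda_{t,x}(\omega)\,d\omega$. Here $\lambda_t$ and $\tilde\lambda_{t,x}\propto(\omega-x)_+^{\alpha_0}\lambda_t$ are probability densities, and $f(\cdot\mid t,\omega)$ is the conditional density of $\gamma$ under $e^R\mathbb 1_{\mathbb B}$. As in (A.11), with $w=c/\sqrt k$ for a constant $c$ determined by $\mathbf I$,
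$$
f(\gamma_0\mid t,\omega)=\frac{N(z)+o(1)e^{-|z|}}{|\gamma_0|w},\qquad z=\frac{t/\gamma_0-\hat\kappa(t,\omega)}{w}. \tag{A.19}
$$

*Step 3: comparison of different values of $t$.* Write $\lambda\preceq\lambda'$ if $\lambda(\omega)\lambda'(\omega')\ge\lambda(\omega')\lambda'(\omega)$ whenever $\omega<\omega'$. This likelihood ratio order is preserved by products. For probability densities it implies the stochastic order.

Let $d=\eta_k|t-t'|$, where $\eta_k\to0$ slowly enough. We claim that $\lambda_{t'}\preceq\lambda_t(\cdot-d)$. For the factor $e^\rho\mathbb 1_{[-\omega_0,r_1]}$, this follows from (A.18), since on the common support
$$\partial_\omega\{\rho(t,\omega-d)-\rho(t',\omega)\}\ge ckd-o(k)|t-t'|\ge0 .$$
For an edge factor, it follows from $|E_i^{-t}-E_i^{-t'}|=o(1)|t-t'|\le d$.

Define $x_t$ by $\Psi_t(x_t)=p'$. The claim gives $x_{t'}\le x_t+d$, and therefore
$$\tilde\lambda_{t',x_{t'}}\preceq\tilde\lambda_{t,x_t}(\cdot-d).$$
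By symmetry, every quantile $\omega_t(\xi)$ of $\tilde\lambda_{t,x_t}$, $0<\xi<1$, is $\eta_k$-Lipschitz in $t$.

By (A.18), the map $t\mapsto t/\gamma_0-\hat\kappa(t,\omega_t(\xi))$ is then Lipschitz, with derivative $1/\gamma_0+o(1)$ almost everywhere. Its values at the two ends of the range of $t$ are $\pm r(1+o(1))$. Changing variables in (A.19) gives
$$
\int f_{t,x_t}(\gamma_0)\,dt=\int_0^1\!\!\int f(\gamma_0\mid t,\omega_t(\xi))\,dt\,d\xi\to1 .
$$
By Lemma A.1(d), this is (A.6). Proposition A.5 is proved. ∎

### A.3.3 The corrected level

**Proposition A.6.** Under the assumptions of Proposition A.5, $\mathbb E_0\overline G_0(\hat x^{\,c}_p)\sim p$. This remains true if the right side of the equation defining $\hat x^{\,c}_p$ is replaced by $p(1+o(1))$.

*Proof.* The argument below applies equally to the modified equation.

Suppose first that $\gamma_*\neq0$, or that $p$ stays away from zero. Then $\Phi_k(\gamma,p)\to1$ uniformly in $|\gamma-\gamma_0|\le r$. By Lemma A.3, outside an event of probability $o(p)$, the level $\hat x^{\,c}_p$ lies between the levels $\hat x_{pe^{\pm\eta}}$. Proposition A.5 gives the claim.

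Now let $\gamma_*=0$ and $p\to0$. Put $\Phi_0=\Phi_k(\gamma_0,p)$ and $p_\pm=pe^{\pm\eta}/\Phi_0$, with $\eta$ small. By (A.15) and (A.16), the centres $t_*$ for different $p'\asymp p$ differ by $o(k^{-1/2})$.

Take a regular pair with $S\in\mathcal G$ and $|t-t_*|\le z_0/\sqrt k$. At every level $x$ with $\Psi_t(x)\asymp p$, we have $\tilde\gamma=\gamma_0+O(k^{-1/2})$. By (A.11) and Lemma A.1(c),
$$
\int\Phi_k(\gamma,p)\overline G_\vartheta(x)\,\Pi(d\vartheta)=(\Phi_0+o(1))\int\overline G_\vartheta(x)\,\Pi(d\vartheta).
$$
Hence $\hat x_{p_+}\le\hat x^{\,c}_p\le\hat x_{p_-}$ for such pairs.

In the identity of Lemma A.4, all other pairs contribute $O(e^{-cz_0})+o(1)$ for the level $\hat x_{2p}$. They contribute no more for these three levels, which are higher. By Proposition A.5, $\mathbb E_0\overline G_0(\hat x_{p_\pm})\sim pe^{\pm\eta}$. Let $z_0\to\infty$ and $\eta\downarrow0$. ∎

## A.4 Proof of Theorem 4.1

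The joint law of the $k+1$ maxima is within $k\beta(l)=o(e^{-H})$ of the product of its margins in total variation (Yu, 1994). We may therefore take $M_i=F_m^\leftarrow(\exp(-e^{-S_i}))$.

Put $\varrho=C_0\sqrt{H/k}$, with $C_0$ large. Outside an event of probability $o(e^{-H})$, the following hold:

- $S_i\ge-\log(3H)$ for $i\le k+1$, so that $M_i=h(S_i')$ with $|S_i'-S_i|\le\delta$;
- $\sum_{i\le k}e^{-S_i}=k+O(\sqrt{kH})$;
- the conclusions of Lemma A.3 hold for this $\varrho$, with $ck\varrho^2\ge3H$.

On this event $S'\in\mathcal E(2)$. We now compare the posteriors for $S$ and $S'$.

*Step 1: a one-sided derivative bound.* Use (A.1) with $t=\gamma_0$ and $\Delta\le\eta$. Then
$$
\partial_s\ell=(e^{-\varphi}-1-\gamma)\varphi'-(e^{-s}-1-\gamma_0).
$$
The derivative $W'$ has the sign of $\gamma-\gamma_0\tau$.

Suppose that $\gamma\le\gamma_0\tau$. Then $\varphi$ is convex, and $\{W>0\}$ is unbounded to the left. Let $s_*$ solve $e^{-\varphi(s_*)}=1+\gamma$, and let $\varphi_*$ be the tangent to $\varphi$ at $s_*$. Convexity gives
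$$
(e^{-\varphi}-1-\gamma)\varphi'\le(e^{-\varphi}-1-\gamma)\varphi'(s_*)\le(e^{-\varphi_*}-1-\gamma)\varphi'(s_*).
$$
Now $\varphi'(s_*)=1+O(\Delta)$ and $\varphi_*(s)=s+O(\Delta(1+|s|))$. Hence, for $s\ge-\log k$ with $W(s)>0$,
$$
\partial_s\ell\le C\Delta k^{C\Delta}(1+e^{-s})\log k. \tag{A.20}
$$
If $\gamma>\gamma_0\tau$, the inequalities are reversed. Then $\{W>0\}$ is unbounded to the right, and (A.20) holds for $-\partial_s\ell$.

*Step 2: moving the parameter.* The affine map $\mathcal A_d(x)=e^{\gamma_0d}x+h(d)$ satisfies $\mathcal A_d(h(s))=h(s+d)$. It acts on $\vartheta$ by transforming $G_\vartheta$, which replaces $W$ by $W(\cdot-d)$. So it preserves both $\gamma$ and the sign of $\gamma-\gamma_0\tau$.

Define $\vartheta^*=\mathcal A_\delta\vartheta$ if $\gamma\le\gamma_0\tau$, and $\vartheta^*=\mathcal A_{-\delta}\vartheta$ otherwise. This map is injective, moves $\vartheta$ by $O(\delta)$, and changes the prior measure by a factor $1+O(\delta)$. Moreover,
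$$\overline G_{\vartheta^*}(h(s-\delta))\ge\overline G_\vartheta(h(s)).$$
Writing $\ell_\vartheta(s)$ for (A.1), and with the sign given by $\vartheta^*=\mathcal A_{\pm\delta}\vartheta$,
$$
\ell_{\vartheta^*}(S_i')=\ell_\vartheta(S_i'\mp\delta)\pm\delta-(e^{\pm\delta}-1)e^{-S_i'} .
$$
The last two terms sum over $i$ to $O(\delta\sqrt{kH}+k\delta^2)=o(1)$. The point $S_i'\mp\delta$ lies within $2\delta$ of $S_i$, on the side where (A.20) bounds the loss in $\ell_\vartheta$. Therefore
$$
\log\mathcal L_{\vartheta^*}(S')\ge\log\mathcal L_\vartheta(S)-C\delta\Delta k^{1+C\Delta}\log k-o(1)\ge\log\mathcal L_\vartheta(S)-o(1)\,(1+k\Delta^2/H). \tag{A.21}
$$
For the last step, use Condition 2.1(c) and choose $\eta$ with $C\eta<\varepsilon/4$. Then $k^{C\Delta}$ is bounded for $\Delta\le1/\log k$, and is at most $\Delta\sqrt{k/H}$ for $1/\log k<\Delta\le\eta$. The inequality (A.21) also holds with $S$ and $S'$ exchanged.

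*Step 3: conclusion.* The exchanged inequality and Lemmas A.2(b) and A.3 show that
$$\int_{\Delta\ge2\varrho}\mathcal L_\vartheta\,\pi(\vartheta)\,d\vartheta=O(e^{-3H})$$
for both samples. On $\{\Delta\le2\varrho\}$, the error in (A.21) is $o(1)$. Both normalizing constants are at least $k^{-C}$, so their ratio tends to one.

Let $\psi(\gamma)$ be either $1$ or $\Phi_k(\gamma,p)$. Put
$$P_S(s)=\int\psi(\gamma)\,\overline G_\vartheta(h(s))\,\Pi(d\vartheta\mid h(S)),$$
and define $P_{S'}$ in the same way. Since $\vartheta\mapsto\vartheta^*$ preserves $\gamma$, we obtain, uniformly in $s$,
$$
P_{S'}(s-\delta)\ge(1-o(1))P_S(s)-o(e^{-H}),
$$
and the same with $S$ and $S'$ exchanged.

The event of interest is $\{P_{S'}(S'_{k+1})<p\}$. Up to an event of probability $o(p)$, it is thus enclosed between the two events
$$\{P_S(S_{k+1}\pm2\delta)<p(1\pm\eta_k)\},$$
for some deterministic $\eta_k\to0$. Shifting the argument by $2\delta$ changes the Gumbel survival function by a factor between $e^{-2\delta}$ and $e^{2\delta}$. Propositions A.5 and A.6, together with Lemma A.1(c)–(d), complete the proof. ∎

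## A.5 Remaining proofs

**Proof of Corollary 4.2.** The first two claims follow from Lemma A.1(a) and (d). At $\gamma=0$ we have $B=s$, $D=s^2/2$ and $K=2s^3/3$. With $y=vs^3/k$, this gives $L=s(1+y/8)$ and $\Phi_k=(6+4y)/(6+3y)$.

In the last regime, $s\sim\gamma_0\sqrt{2kL/v}$, so $\gamma_0s\to\infty$. Then $K\sim2BD\sim2s/\gamma_0^2\gg k$, and $\Phi_k\to2$. ∎

**Proof of Proposition 2.2.** (i) The expansion can be written as
$$F^\leftarrow(e^{-1/t})=c_0+c_1h_{\gamma_0}(\log t+O(t^{-\rho_1})).$$
Take $t=\theta_me^s$ and use $h(\log\theta_m+s)=h(\log\theta_m)+\theta_m^{\gamma_0}h(s)$. This gives Condition 2.1(b) with $\delta=O((H/m)^{\rho_1})$. Part (a) holds for $l=\lceil CH\rceil$ with $C$ large.

(ii) We show that $-\log F_m(x_m)\sim\theta m\Lambda(x_m)$ whenever $\Lambda(x_m)>0$ and $m\Lambda(x_m)\to\lambda\in[0,\infty)$. For $\lambda>0$ this is the definition of $\theta$.

Let $\lambda=0$. The inequality $\overline F_m\le\lceil m/j\rceil\overline F_j$, with $j$ fixed, gives the upper bound. The inequality $\overline F_j\le\lceil j/m\rceil\overline F_m$, with $j=\lfloor\lambda'/\Lambda(x_m)\rfloor$, gives
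$$\liminf\frac{\overline F_m(x_m)}{m\Lambda(x_m)}\ge\frac{1-e^{-\theta\lambda'}}{\lambda'}.$$
Letting $\lambda'\downarrow0$ gives the lower bound.

Hence, for fixed $H$, Condition 2.1(b) holds with $\delta\to0$ as $m\to\infty$. Take $l=\lfloor\sqrt m\rfloor$ and use a diagonal argument. ∎

**Proof of Proposition 3.1.** As in Section A.4, we may take the maxima to be independent. Let $s_p=L+o(1)$ be the Gumbel $(1-p)$-quantile, and put $\gamma'=\gamma_0-k^{-1/2}$. With probability bounded away from zero, $\hat\gamma\le\gamma'$, $\hat\mu\le0$ and $\hat\sigma\le1$. The plug-in level is then at most $h_{\gamma'}(s_p)$.

Fix $c>0$ and put $x=h(s_p-c)$. By (A.8) and convexity,
$$
s_{(\gamma',0,1)}(x)\ge s_p-c+D(\gamma_0,s_p-c)/\sqrt k\ge s_p
$$
for large $k$. So $h_{\gamma'}(s_p)\le x$. Since $\mathbb P(M_{k+1}>x)\sim e^cp$ and $c$ is arbitrary, the ratio diverges. ∎

**Proof of Theorem 4.3.** Let $\mathsf m(z)$ be the marginal density of the sample under the prior. Put $Z=\{\tilde x\le\hat x_{cp},\ \Pi(U^c)\le p/k\}$. Then
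$$
p\,\pi(U)\ge\int\mathsf m(z)\int_U\overline G_\vartheta(\tilde x)\,\Pi(d\vartheta\mid z)\,dz\ge(c-1/k)\,p\int_Z\mathsf m(z)\,dz\ge(c-1/k)\,p\int_U\mathbb P_\vartheta(Z)\,\pi(\vartheta)\,d\vartheta .
$$
By Lemma A.3 with $\varrho=r$, we have $\mathbb P_\vartheta(\Pi(U^c)>p/k)\to0$ at every interior point of $U$. Dominated convergence concludes the proof. ∎

**Proof of Proposition 4.4.** By the identity of Lemma A.4, the integral equals $\int\pi(t)\,\mathbb E[Y_t]\,dt$. Here
$$Y_t=p^{-1}\int_{\gamma\le\gamma_1}\overline G_\vartheta(\hat x_p)\,\Pi(d\vartheta\mid h_t(S))\le1 .$$
Fix $t\in(-1/2,\bar\gamma)$, $\gamma_2\in(\gamma_1,\bar\gamma)$ and $j\in(1/\gamma_2,1/\gamma_1)$.

With probability tending to one, the observations are bounded by a power of $k$. By Lemma A.2(a) and (A.3), on that same event we may assume that their marginal density lies in $[e^{-Ck},e^{Ck}]$, and that the posterior mean of $(1+|\mu|+\sigma)^j$ is at most $e^{Ck}$.

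For large $C'$, the set where $\gamma\ge\gamma_2$, $\mu\in[0,1]$ and $\sigma\in[k^{C'},2k^{C'}]$ then has posterior mass at least $e^{-Ck\log k}$. On this set, $\overline G_\vartheta(x)\ge cx^{-1/\gamma_2}$ for $x\ge1$. Hence $\log\hat x_p\ge\gamma_2L(1-o(1))$.

For $\gamma\le\gamma_1$, Markov's inequality gives $\overline G_\vartheta(x)\le C(1+|\mu|+\sigma)^jx^{-j}$. Thus
$$Y_t\le\exp\{L+Ck-j\gamma_2L(1-o(1))\}\to0,$$
and dominated convergence applies. ∎
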